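\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\qi}{{\mathbf i}}
\newcommand{\qj}{{\mathbf j}}
\newcommand{\qk}{{\mathbf k}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[The Dirac Area Bound on Open Surfaces]{A Curvature-Free Proof of the Area Bound for Dirac Operators on Open Surfaces}
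\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of B\"ar's lower bound for the Dirac spectrum of a possibly incomplete surface of genus $0$.
Given the spectral theorem on the sphere, it needs only the primitive of a closed $1$-form and the divergence theorem.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the inequality
$$
\lambda_*(D^2) \geq \frac{4\pi}{\area(M)}
$$
for the fundamental tone of the classical Dirac operator.
B\"ar proved it in \cite[Thm.~5.1]{Baer09} for all connected surfaces of genus $0$ and finite area whose spin structure is bounding at infinity.
His argument quotes the case of the closed sphere from \cite{Baer92}, and that is where the difficulty lies.
We prove the whole statement, the closed case included.
Curvature never appears, so neither the Bochner-Lichnerowicz formula nor the Gauss-Bonnet theorem is used.
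We also need no conformal transformation law, no auxiliary elliptic equation, and no information about the zeros of eigenspinors.

In Section~\ref{sec:Dirac} we fix notation and write spinors on a surface as quaternions.

In Section~\ref{sec:sphere} we treat the sphere.
By the spinorial Weierstrass representation an eigenspinor defines a smooth map $F:S^2\to\RR^3$.
We show that $\lambda^2+\Delta\log(|F|^2+\eps^2)$ is a sum of two squares, where $\lambda$ is the eigenvalue.
Integration gives $\lambda^2\area(S^2)\geq4\pi$.
The map $F$ is well known, and the sum of squares is adapted from Simon's proof of the Willmore and Li-Yau inequalities \cite{Simon}.
Our contribution is to merge the two into one identity which holds at every point, whether or not $F$ is an immersion there.
Remarks~\ref{rem:origin} and~\ref{rem:compare} describe the relation to earlier work.

In Section~\ref{sec:surfaces} we pass to open surfaces, following B\"ar.

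The last section is independent of the others and deals with the second estimate of \cite{Baer09}, the Friedrich inequality.
Its known proof takes a few lines and we do not claim to improve on it.
We do show that the equality case can be settled without the technical lemma to which the appendix of \cite{Baer09} is devoted.

\section{Dirac operators on surfaces}
\label{sec:Dirac}

Let $M$ be an oriented surface with a spin structure.
We regard the latter as a double covering of the bundle of all positively oriented frames, so that it does not depend on a metric.
Each Riemannian metric then determines a spinor bundle $\Sigma M$ with connection $\nabla$ and the {\em classical Dirac operator}
$$
D\psi = e_1\cdot\nabla_{e_1}\psi + e_2\cdot\nabla_{e_2}\psi .
$$
Throughout, $e_1,e_2$ is a positively oriented local orthonormal frame.
The construction is local: if two metrics agree on an open set, then so do their spinor bundles and Dirac operators.
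We refer to \cite{LM} for these notions.

The {\em fundamental tone} is the number
$$
\lambda_*(D^2) = \inf\left\{ \frac{\|D\phi\|^2}{\|\phi\|^2} \;:\; 0\neq\phi\in C_c^\infty(M,\Sigma M)\right\},
$$
with $\|\cdot\|$ the $L^2$-norm.
Equivalently, it is the bottom of the spectrum of the Friedrichs extension of $D^2$.

The one result from elliptic theory that we need is the {\em spectral theorem} \cite[Ch.~III, Thm.~5.8]{LM}: if $M$ is closed, then $L^2(M,\Sigma M)$ has an orthonormal basis of smooth eigenspinors of the symmetric operator $D$, with real eigenvalues.

The Clifford algebra of $\RR^2$ is the algebra $\HH$ of quaternions.
The standard basis vectors correspond to $\qi$ and $\qj$, their product to $\qk$, and $\mathrm{Spin}(2)=\{\cos t+\qk\sin t : t\in\RR\}$.
The spinor module is $\HH\cong\CC^2$, with the Clifford algebra acting from the left and the complex scalars from the right.
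Hence a lift of the frame $e_1,e_2$ to the spin structure turns spinors into $\HH$-valued functions, and
$$
e_1\cdot\psi=\qi\psi, \qquad e_2\cdot\psi=\qj\psi, \qquad
\nabla_X\psi=\partial_X\psi+\tfrac12\la\nabla_Xe_1,e_2\ra\,\qk\psi .
$$
Changing the lifted frame multiplies all spinors from the left by the same function with values in the unit quaternions.
So for any two spinors the product $\bar\phi\psi$ is a globally defined $\HH$-valued function.

We identify the space $\Im\HH$ of imaginary quaternions with Euclidean $\RR^3$ and put $\Im q=\frac12(q-\bar q)$.
We abbreviate $\partial_a=\partial_{e_a}$.
Our sign convention for the Laplacian is $\Delta=\dive\grad$.

\section{The sphere}
\label{sec:sphere}

In this section $S^2$ carries an arbitrary Riemannian metric.
We begin by deriving the Weierstrass representation.

\begin{lemma}\label{lem:F}
Let $\psi$ be a smooth spinor on $S^2$ with $D\psi=\lambda\psi$, $\lambda\in\RR$.
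Then there is a smooth map $F:S^2\to\Im\HH$ such that, in every lifted frame,
$$
\partial_1F=\bar\psi\qj\psi, \qquad \partial_2F=-\bar\psi\qi\psi, \qquad \Delta F=2\lambda\,\bar\psi\qk\psi .
$$
\end{lemma}

\begin{proof}
The $1$-form $\alpha(X):=\bar\psi\,(e_1\cdot e_2\cdot X\cdot\psi)$ is defined on all of $S^2$.
Its components $\alpha(e_1)=\bar\psi\qj\psi$ and $\alpha(e_2)=-\bar\psi\qi\psi$ are imaginary.
We compute at a given point, using a frame whose covariant derivative vanishes there.
At this point the Dirac equation reads $\qi\,\partial_1\psi+\qj\,\partial_2\psi=\lambda\psi$, and multiplication by $\qk$ turns it into $\qj\,\partial_1\psi-\qi\,\partial_2\psi=\lambda\qk\psi$.
Since $\partial_a(\bar\psi q\psi)=2\Im(\bar\psi q\,\partial_a\psi)$ for constant $q\in\Im\HH$, we find
\begin{align*}
d\alpha(e_1,e_2) &= -2\Im\big(\bar\psi(\qi\,\partial_1\psi+\qj\,\partial_2\psi)\big) = -2\lambda\Im|\psi|^2=0,\\
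\dive\alpha &= 2\Im\big(\bar\psi(\qj\,\partial_1\psi-\qi\,\partial_2\psi)\big) = 2\lambda\,\bar\psi\qk\psi .
\end{align*}
The sphere is simply connected, so $\alpha=dF$ for some $F$, and $\Delta F=\dive\alpha$.
\end{proof}

\begin{prop}\label{prop:sphere}
Every eigenvalue $\lambda$ of $D$ on $S^2$ satisfies
$$
\lambda^2\area(S^2)\geq4\pi .
$$
\end{prop}

This is \cite[Thm.~2]{Baer92}, which confirmed a conjecture of Lott \cite{Lott}.

\begin{proof}
Take an eigenspinor $\psi$, scaled so that $|\psi(p)|=1$ at some point $p$.
Let $F$ be as in Lemma~\ref{lem:F}.
After adding a constant we have $F(p)=0$.
Put $N:=\bar\psi\qk\psi$.
The linear map $q\mapsto\bar\psi q\psi$ multiplies all lengths by $|\psi|^2$.
Thus $\partial_1F$, $\partial_2F$, $N$ are mutually orthogonal vectors of length $|\psi|^2$ in $\RR^3$, and
$$
\la F,\partial_1F\ra^2+\la F,\partial_2F\ra^2+\la F,N\ra^2=|\psi|^4|F|^2 .
$$
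This includes the zeros of $\psi$, where both sides vanish.

For $\eps>0$ the smooth positive function $u:=|F|^2+\eps^2$ therefore satisfies
$$
\Delta u=4|\psi|^4+4\lambda\la F,N\ra, \qquad |du|^2=4|\psi|^4|F|^2-4\la F,N\ra^2 .
$$
Inserting this into $\Delta\log u=\Delta u/u-|du|^2/u^2$ gives
\begin{equation}\label{eq:squares}
\lambda^2+\Delta\log u
\;=\;
\left(\frac{2\eps|\psi|^2}{u}\right)^2+\left(\lambda+\frac{2\la F,N\ra}{u}\right)^2 .
\end{equation}
We discard the second square and integrate.
By the divergence theorem,
$$
\lambda^2\area(S^2)\;\geq\;\int_{S^2}\frac{4\eps^2|\psi|^4}{(|F|^2+\eps^2)^2}\,dA .
$$
Restrict the integral to a disc of normal coordinates $x$ about $p$, where $dA=J(x)\,dx$ with $J(0)=1$, and substitute $x=\eps y$.
The integrand becomes
$$
\frac{4\,|\psi(\eps y)|^4J(\eps y)}{\big(1+|F(\eps y)/\eps|^2\big)^2} .
$$
As $\eps\to0$ the domains of integration exhaust $\RR^2$, and $|F(\eps y)/\eps|\to|dF_p(y)|=|y|$.
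Fatou's lemma yields
\[
\lambda^2\area(S^2)\;\geq\;\int_{\RR^2}\frac{4\,dy}{(1+|y|^2)^2}\;=\;4\pi . \qedhere
\]
\end{proof}

\begin{example}
On the round unit sphere there is an eigenspinor of length $1$ with $\lambda=1$.
Here $F$ is an isometry onto a unit sphere through the origin, $N$ is its inner normal, and $2\la F,N\ra=-|F|^2$.
The discarded square equals $\eps^4/u^2$.
Its integral tends to $0$, as it must, since $\lambda^2\area(S^2)=4\pi$.
\end{example}

\begin{remark}\label{rem:origin}
Lemma~\ref{lem:F} is not new.
Such formulas go back to Eisenhart, Konopelchenko and Taimanov, see the survey \cite{Taimanov}.
An invariant version is given in \cite{Friedrich98} and a quaternionic one in \cite{KPP}.
Where $\psi\neq0$, the map $F$ is a conformal immersion with mean curvature $\lambda/|\psi|^2$ and Willmore integrand $\lambda^2\,dA$.
Friedrich observed that lower bounds of Willmore type can be converted into eigenvalue bounds, see \cite[Sec.~2]{Taimanov}.
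In the opposite direction, B\"ar deduced the Willmore inequality for spheres from Proposition~\ref{prop:sphere} in \cite[Sec.~4]{Baer98}.
The representation has also been applied to nonlinear Dirac equations \cite{Ammann}, in \cite{IX} together with the Li-Yau inequality \cite{LY}.

For an immersion, \eqref{eq:squares} is a smoothed form of the computation behind Simon's monotonicity formula \cite[Sec.~1]{Simon}.
The classical Willmore inequality cannot just be quoted for $F$, because $dF$ vanishes wherever $\psi$ does.
Working with the given metric instead of the induced one removes this problem, since we never divide by $|\psi|$.
\end{remark}

\begin{remark}\label{rem:compare}
The earlier proofs of Proposition~\ref{prop:sphere} known to us are of two kinds.

Those of B\"ar \cite{Baer92} and Hijazi \cite{Hijazi} start from the Bochner-Lichnerowicz formula.
They modify the connection, or change the metric conformally, by means of an auxiliary function.
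This function is found by solving a scalar elliptic problem, and the constant $4\pi$ comes from the Gauss-Bonnet theorem.

The others use the quaternionic Pl\"ucker formula \cite{FLPP}, a Bochner argument which counts zeros \cite{Branding}, or the energy of maps to $\CC P^1$ \cite{KMP}.
They yield further information, for instance on multiplicities or nodal sets.
But they need the zeros of an eigenspinor to be isolated and of finite order, which is a unique continuation theorem, and then a degree formula or the Gauss-Bonnet theorem.

None of these steps occurs above.
The Dirac equation is not even differentiated, and all we use about the zero set of $\psi$ is that it omits one point.
\end{remark}

\section{Open surfaces}
\label{sec:surfaces}

As in \cite{Baer09}, a connected surface has {\em genus $0$} if it can be realized as an open subset of $S^2$.
Its spin structure is {\em bounding at infinity} if, for some such realization, it is the restriction of the spin structure of $S^2$.

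\begin{thm}[B\"ar]\label{thm:main}
Let $(M,g)$ be a connected Riemannian surface of genus $0$ and finite area, with a spin structure that is bounding at infinity.
Then its classical Dirac operator satisfies
$$
\lambda_*(D^2)\geq\frac{4\pi}{\area(M)} .
$$
\end{thm}

Nothing is assumed about completeness or about the number of ends.
The reduction to the sphere is that of \cite{Baer09}, with an explicit choice of metrics.

\begin{proof}
View $M$ as an open subset of $S^2$ with the restricted spin structure, and let $h$ be any metric on $S^2$.
Given $\phi\in C_c^\infty(M,\Sigma M)$, choose $\chi\in C_c^\infty(M)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\supp\phi$.
For $t>0$,
$$
g_t:=\chi g+t(1-\chi)h
$$
is a Riemannian metric on $S^2$ which equals $g$ near $\supp\phi$.
Extension by zero makes $\phi$ a smooth spinor on $(S^2,g_t)$ without changing $\|\phi\|$ or $\|D\phi\|$.
Expanding it in eigenspinors and using Proposition~\ref{prop:sphere} we get
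$$
\area(S^2,g_t)\,\|D\phi\|^2\geq4\pi\|\phi\|^2 .
$$
As $t\to0$ the tensors $g_t$ converge uniformly to $\chi g$.
Hence $\area(S^2,g_t)$ tends to $\int_M\chi\,dA\leq\area(M)$, and so $\area(M)\|D\phi\|^2\geq4\pi\|\phi\|^2$.
\end{proof}

\begin{remark}
The hypotheses on the genus and on the spin structure serve to transplant $\phi$ to a closed surface on which the form $\alpha$ has no periods.
For a nonzero parallel spinor on a flat torus, $\alpha$ is closed but not exact, and the estimate fails since $\lambda=0$.
Long flat cylinders show that the condition on the spin structure is needed as well \cite[Sec.~5]{Baer09}.
\end{remark}

\section{The Friedrich inequality}
\label{sec:Friedrich}

Now let $M$ be a Riemannian manifold of dimension $n\geq2$, and let $D$ be a generalized Dirac operator on a bundle $E\to M$ as defined in \cite{GL}.
The fundamental tone is defined as before.
We use two facts from \cite[Prop.~2.5 and Thm.~1.17]{GL}.
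First, $D^2=\nabla^*\nabla+\K$ with the symmetric {\em curvature endomorphism} $\K$.
Second, $D$ is essentially self-adjoint on $C_c^\infty(M,E)$ if $M$ is complete.

\begin{thm}[B\"ar]
Suppose $\K\geq\kappa$ for a constant $\kappa>0$.
Then
$$
\lambda_*(D^2)\geq\frac{n\kappa}{n-1} .
$$
If $M$ is complete and $\phi$ is a square-integrable eigensection of $D$ whose eigenvalue satisfies $\lambda^2=\frac{n\kappa}{n-1}$, then $\nabla_X\phi=-\frac{\lambda}{n}X\cdot\phi$ for all $X\in TM$.
\end{thm}

These are Theorems~3.1 and~3.4 of \cite{Baer09}; for closed spin manifolds see \cite{Friedrich80}.
The first half of the proof is the standard twistor argument, which \cite{Baer09} mentions in a footnote.

\begin{proof}
Put $P_X\phi:=\nabla_X\phi+\frac1nX\cdot D\phi$.
Expanding the square gives $|P\phi|^2=|\nabla\phi|^2-\frac1n|D\phi|^2$.
For $\phi\in C_c^\infty(M,E)$ we have $\|\nabla\phi\|^2\leq\|D\phi\|^2-\kappa\|\phi\|^2$, hence
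\begin{equation}\label{eq:twistor}
0\;\leq\;\|P\phi\|^2\;\leq\;\frac{n-1}{n}\|D\phi\|^2-\kappa\|\phi\|^2 .
\end{equation}
This proves the inequality.

Let $\phi$ be an eigensection as in the second assertion.
By essential self-adjointness there are $\phi_m\in C_c^\infty(M,E)$ with $\phi_m\to\phi$ and $D\phi_m\to\lambda\phi$ in $L^2$.
Then \eqref{eq:twistor} forces $P\phi_m\to0$ in $L^2$, while $P\phi_m\to P\phi$ as distributions.
Since eigensections are smooth, $P\phi=0$ holds pointwise, and this is the asserted equation.
\end{proof}

\end{document}
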